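# Sharp rates and the second-order term for the multiclass queue with finite buffers in heavy traffic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atar and Shifrin proved that the optimal cost of the multiclass G/G/1 queue with finite buffers converges to the value of a Brownian control problem. We determine the error. For light-tailed primitives it equals $(f_1+o(1))\log n/\sqrt n$ with an explicit coefficient $f_1$, and we give policies that are optimal to this order. With only $q\ge2$ moments the error is $o(n^{1/q-1/2})$, and this exponent is best possible. The case $q=2$ recovers their convergence theorem. We also prove their conjecture on throughput-time constraints.

## 1. Setting and results

### 1.1 The model

We use the model of [1], with time multiplied by $n$. Put $N=\sqrt n$ and $L=\log N$. The classes are $\mathcal I=\{1,\dots,I\}$.

Let $a_i,v_i>0$ be random variables with means $1/\lambda_i$ and $\theta_i=1/\mu_i$ and finite nonzero variances. The loads $\rho_i=\lambda_i\theta_i$ sum to $1$. In the $n$th system, interarrival and service times are independent copies of $a_i\lambda_i/\lambda_i^N$ and $v_i\mu_i/\mu_i^N$, where
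$$\lambda_i^N=\lambda_i+O(1/N),\qquad \mu_i^N=\mu_i+O(1/N),\qquad \bar m^N:=N\Big(\sum_i\lambda_i^N/\mu_i^N-1\Big)\to\bar m .$$

The queue lengths are $X_i=x_i+A_i-D_i-Z_i$, with $D_i=S_i(T_i)$. Here $A_i$ and $S_i$ are the arrival and service renewal processes, $Z_i$ counts rejected arrivals, and $T_i$ is the time devoted to class $i$. The idle time is $Y=t-\sum_iT_i$. Service is FIFO within a class. Preemption and sharing between classes are allowed.

A control is adapted to $\mathcal F_t=\sigma(A(s),D(s):s\le t)$ and serves only nonempty classes. It must keep the *free space* $F_i=\lfloor Nb_i\rfloor-X_i$ nonnegative. The constants $\alpha,b_i,h_i,r_i$ are positive. Write
$$\langle\phi\,dG\rangle=\mathbb E\int_0^\infty e^{-\alpha t/N^2}\phi(t)\,dG(t).$$
The cost is $J=N^{-3}\langle h\cdot X\,dt\rangle+N^{-1}\langle r\cdot dZ\rangle$, and $V^n(x)$ is its infimum. The workload is $W=\theta\cdot X$. We put $w=W/N$ and $w_0=\theta\cdot x/N$.

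Label the classes so that $h_1\mu_1\ge\dots\ge h_I\mu_I$. Let $\hat b_j=\sum_{i>j}\theta_ib_i$ and $\bar w=\hat b_0$. Let $\bar h(0)=0$, and let $\bar h$ have slope $h_j\mu_j$ on $[\hat b_j,\hat b_{j-1}]$. By $\bar h'$ we mean the right derivative, except at $\bar w$. Let $\bar r=\min_ir_i\mu_i$, let $\mathcal I^*$ be the set of minimizers, and fix $i^*\in\mathcal I^*$. Put
$$\sigma^2=\sum_i\theta_i^2\lambda_i\big(\operatorname{Var}(\lambda_ia_i)+\operatorname{Var}(\mu_iv_i)\big),\qquad \mathcal Lg=\tfrac12\sigma^2g''+\bar mg'-\alpha g .$$

In the Brownian problem, an $(\bar m,\sigma^2)$ Brownian motion is kept in $[0,\bar w]$ by upward and downward pushing. The cost is $\mathbb E\int e^{-\alpha t}(\bar h(\bar X)dt+\bar r\,d\bar Z)$, where $\bar X$ is the controlled process and $\bar Z$ is the downward pushing. Let $f$ be the value function. Reflection on an interval $[0,w^*]$ is optimal [1, 5]. From now on $(\bar X,\bar Z)$ denotes this optimal pair.

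### 1.2 Previous results

The main theorem of Atar and Shifrin [1, §§3–4] is
$$V^n(x)=f(w_0)+o(1)\tag{1}$$
for convergent $x/N$, together with policies attaining the limit. First-order results were later obtained for a shared buffer [2], in the moderate-deviation regime [3], and under model uncertainty [4]. To my knowledge, no rate in (1) was known.

Quantitative gaps are known for other models. Examples are many-server scheduling [6], control of a single-class queue [7], and overloaded loss networks, where the regret is of logarithmic order [8].

### 1.3 New results

Let $u_i(\eta)=\log\mathbb Ee^{\eta v_i}$. Our light-tail assumption is the following.

**(L)** For each $i$, $\sup_s\mathbb E[a_i-s\mid a_i>s]<\infty$. There is $\bar\eta_i\in(0,\infty]$ such that $u_i(\eta)\uparrow\infty$ as $\eta\uparrow\bar\eta_i$, and $\sup_s\mathbb E[e^{\eta(v_i-s)}\mid v_i>s]<\infty$ for $\eta<\bar\eta_i$.

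This holds for all phase-type, gamma and bounded laws.

Define $\Lambda_i(p)$ for $p\ge0$ by $\mathbb Ee^{-\Lambda_i(p)a_i}=e^{-p}$, and let $\zeta_i=u_i^{-1}$. The functions $u_i$ and $\Lambda_i$ are increasing and convex. For nonempty $B\subsetneq\mathcal I$ put
$$\psi_B(\eta)=\sum_{i\in B}\Lambda_i(u_i(\eta)).$$
Then $\psi_B$ is convex and $\psi_B'(0)=\sum_B\rho_i<1$. So $\psi_B(\eta)=\eta$ has at most one positive root $\eta_B$, and $\psi_B'(\eta_B)>1$. Let $\mathcal B$ be the family of sets for which the root exists. Put $u_i^B=u_i(\eta_B)$ for $i\in B$, and $u_i^B=0$ otherwise. Define
$$\mathcal P=\{y\in\mathbb R_+^I:\ u^B\cdot y\ge1\text{ for all }B\in\mathcal B\},\qquad c_i(w)=(\theta_i\bar h'(w)-h_i)^+,$$
$$\kappa(w)=\min_{y\in\mathcal P}c(w)\cdot y,\qquad \beta=\min_{y\in\mathcal P}\sum_{i\notin\mathcal I^*}\theta_iy_i,$$
$$f_1(w)=\mathbb E_w\int_0^\infty e^{-\alpha t}\Big[\kappa(\bar X)\,dt+\tfrac12\beta f''(\bar w)\,d\bar Z\Big].$$

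**Theorem A.** *Assume (L) and $\bar m^N-\bar m=O(1/N)$. Then, uniformly in the initial state,*
$$V^n(x)=f(w_0)+\big(f_1(w_0)+o(1)\big)\frac{\log n}{\sqrt n}.$$
*The policies of Section 5, with $\varepsilon\to0$ sufficiently slowly, attain this expansion.*

**Theorem B.** *(i) Let $q\ge2$. Suppose all $a_i,v_i$ have finite $q$th moments and $\bar m^N-\bar m=o(n^{1/q-1/2})$. Then, uniformly in the initial state,*
$$V^n(x)=f(w_0)+o(n^{1/q-1/2}),$$
*and the policies of Section 6 attain this accuracy.*

*(ii) For every $q>2$ there is a two-class system, with $\bar m^N=\bar m$ and all moments of order less than $q$ finite, in which $V^n(x)-f(w_0)\ge n^{1/q-1/2}$ for all large $n$.*

For $q=2$, the hypotheses of Theorem B(i) follow from those of [1]. Part (ii) shows that the exponent in (i) cannot be improved for any $q\ge2$. It also shows that Theorem A needs a tail assumption.

**Example.** With two classes and exponential primitives,
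$$\kappa(w)=\frac{\theta_2(h_1\mu_1-h_2\mu_2)}{\log(1/\rho_2)}\,1_{\{w\ge\theta_2b_2\}},\qquad \beta=\sum_{i\notin\mathcal I^*}\frac{\theta_i}{\log(1/\rho_i)} .$$
In general, $f_1>0$ whenever $\{I\}\in\mathcal B$, $h_{I-1}\mu_{I-1}>h_I\mu_I$ and $w^*>\theta_Ib_I$.

The term containing $\beta$ vanishes if $w^*<\bar w$. Although [1, §2] states that this inequality always holds, Lemma 1 shows that $w^*=\bar w$ when $\alpha\bar r\ge h_1\mu_1$. We treat both cases.

**Ideas used from elsewhere.** Logarithmic safety stocks appear in [9], and generator comparison for optimality gaps in [6, 7]. Compensation by residual times is used in [12]. Largest-weighted-first rules come from large-deviation scheduling [10, 11]. Our Lyapunov function smooths a maximum, in the spirit of [13, 14].

## 2. A cost identity valid for every control

Constants $C,c>0$ do not depend on $N$, the control or the initial state. We write $G[s,t]=G(t)-G(s)$ and $|\cdot|$ for the $\ell^1$ norm.

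**Lemma 1.** *We have $f\in C^2[0,\bar w]$, and $f''$ is piecewise $C^2$. Put $\omega=\mathcal Lf+\bar h$. There is $w^*\in(0,\bar w]$ such that:*

- *$f'(0)=0$, $0<f'<\bar r$ on $(0,w^*)$, and $f'=\bar r$ on $[w^*,\bar w]$;*
- *$\omega=0$ on $[0,w^*]$, and $\omega>0$ on $(w^*,\bar w]$;*
- *if $w^*<\bar w$, then $\bar h'(w^*-)>\alpha\bar r$.*

*Proof.* Let $\varphi_s\in C^1[0,s]$ solve $\mathcal L\varphi_s=-\bar h'$ with $\varphi_s(0)=0$ and $\varphi_s(s)=\bar r$. The function $s\mapsto\varphi_s'(s)$ is continuous and tends to $\infty$ as $s\downarrow0$. Let $w^*$ be its first zero, or $\bar w$ if it has none. Put $\varphi=\varphi_{w^*}$ and $e=\varphi-\bar r$. Then $\mathcal Le=\alpha\bar r-\bar h'$ is nonincreasing and piecewise constant. The maximum principle gives $\varphi>0$ on $(0,w^*]$.

Suppose $e(s)=0$ for some $s<w^*$. At every such zero, $e'(s)=\varphi_s'(s)>0$. Hence $e>0$ on $(s,w^*)$, and since $e'(w^*)\ge0$ we get $e'(w^*)=0$. At an interior maximum $\mathcal Le<0$, so $\mathcal Le<0$ near $w^*$. Thus $e''(w^*-)<0$, contradicting $e>0$. So $e<0$ on $[0,w^*)$.

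If $w^*<\bar w$, then $e(w^*)=e'(w^*)=0$. As $e<0$ to the left, the constant value of $\mathcal Le$ just left of $w^*$ is negative. This is the third assertion.

Extend $\varphi$ by $\bar r$, and take its antiderivative with value $\sigma^2\varphi'(0)/(2\alpha)$ at $0$. This function has all the stated properties, since $\omega'=\bar h'-\alpha\bar r>0$ beyond $w^*$. By Itô's formula it is a lower bound for every Brownian cost, with equality for reflection on $[0,w^*]$. So it equals $f$. ∎

We use two elementary identities. Integration by parts gives
$$\langle dG\rangle=-\mathbb EG(0)+\alpha N^{-2}\langle G\,dt\rangle,\quad\text{so}\quad|\langle dG\rangle|\le2\sup_t\mathbb E|G(t)|.\tag{2}$$
For nondecreasing $G$ and $T\le N^2$, Fubini's theorem gives
$$T\big(\langle dG\rangle-\mathbb EG[0,T]\big)\le\langle G[t,t+T]\,dt\rangle\le e^\alpha T\langle dG\rangle.\tag{3}$$

### The compensated workload

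Index the $2I$ arrival and service streams by $\nu$. Stream $\nu$ has count $K_\nu$, equal to $A_i$ or $D_i$, and clock $\tau_\nu$, equal to $\lambda_i^Nt$ or $\mu_i^NT_i$. Its mean-one variables $\xi_{\nu,k}$ are copies of $\lambda_ia_i$ or $\mu_iv_i$. The variable $\xi_{\nu,k+1}$ *starts* at the $k$th jump of $K_\nu$. Let $K=\sum_\nu K_\nu$.

Between events, a control is a function of past observations. Induction over events therefore gives the usual renewal property. Given $\mathcal F_t$, at a fixed time or an event time, the variables in progress are independent, each conditioned only to exceed its age. The variables not yet started are independent of these and have their original laws. In particular, for fixed $m$, $K[t,t+m]$ has uniformly bounded conditional exponential moments of every order. Also $\langle dK\rangle\le CN^2$.

We treat two cases together, with an error scale $H$.

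* **Case A.** The hypotheses of Theorem A hold. Put $H=1$, $\xi'=\xi$ and $P_\nu=0$.
* **Case B.** A number $H\in[1,N]$ satisfies, for all $\nu$,
$$N^2\,\mathbb E(\xi_\nu-H)^++N\,\mathbb E[\xi_\nu^2;\xi_\nu>H]+N|\bar m^N-\bar m|\le CH.\tag{4}$$
Put $\xi'=\xi\wedge H$. Let $P_\nu(t)$ be the clock time, up to $t$, during which the variable in progress had age above $H$.

Define
$$R_\nu=\sum_{k\le K_\nu+1}\xi'_{\nu,k}-\tau_\nu+P_\nu,\qquad M_\nu=\sum_{k\le K_\nu+1}(\mathbb E\xi_\nu'-\xi'_{\nu,k}).$$
Thus $R_\nu$ is the residual of the current $\xi'$, and it jumps only upward. Put $R=\sum R_\nu$ and $P=\sum P_\nu$. Let $\mathcal G_t$ be $\mathcal F_t$ enlarged by the values of all started variables. Each $M_\nu$ is a $\mathcal G_t$-martingale, and
$$dK_\nu=d\tau_\nu+dR_\nu+dM_\nu+d\Pi_\nu,\qquad \Pi_\nu=(1-\mathbb E\xi'_\nu)K_\nu-P_\nu .\tag{5}$$
In both cases $\langle dP\rangle+\langle|d\Pi_\nu|\rangle\le CH$ and $\operatorname{Var}\xi_\nu'=\operatorname{Var}\xi_\nu+O(H/N)$.

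With $\theta_i^N=1/\mu_i^N$, put $\tilde W=\sum_i\theta_i^N(X_i-R_i^{\rm arr}+R_i^{\rm serv})$ and $\tilde w=\tilde W/N$. Then $|\tilde W-W|\le C(1+R)$, and (5) gives
$$d\tilde W=N^{-1}\bar m^Ndt+dY-\theta^N\cdot dZ+dM+d\Pi .\tag{6}$$
Here $M=\sum_i\theta_i^N(M_i^{\rm arr}-M_i^{\rm serv})$, and $\Pi$ is defined in the same way.

For $G\in\{t,Y,Z_i,K\}$ we have
$$\begin{gathered}\sup_t\mathbb ER(t)\le CH,\qquad\langle R\,dG\rangle\le CH\langle dG\rangle,\\ \langle(1+R)|d\tilde W|\rangle+\langle|\Delta\tilde W|^3dK\rangle\le CHN^2.\end{gathered}\tag{7}$$
In Case A this holds because bounded mean residual life bounds all moments of $R(t)$ given $\mathcal F_t$, and $|\Delta\tilde W|\le C(1+R)$. In Case B it follows from $R_\nu\le H$ and $\mathbb E(\xi')^3\le CH$.

Consequently, for Lipschitz $\phi$, we may interchange $w,w_-,\tilde w,\tilde w_-$ inside $\langle\phi(\cdot)\,dG\rangle$ at a cost $O(H\langle dG\rangle/N)$.

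Put $\mathcal N=1+N^{-1}\langle d|Z|\rangle$. Note that $\mathcal N\le1+CJ<\infty$.

**Lemma 2.** *Under every control, $\langle dY\rangle\le CN\mathcal N$. For Lipschitz $\phi$,*
$$\langle\phi(w_-)\,dA_i\rangle=\lambda_i\langle\phi(w)\,dt\rangle+O(HN).\tag{8}$$
*If $g\in C^2[0,\bar w]$ and $g''$ is piecewise $C^2$, then*
$$g(w_0)+\frac{\langle\mathcal Lg(w)\,dt\rangle}{N^2}+\frac{\langle g'(w)\,dY\rangle}{N}-\frac{\langle g'(w_-)\,\theta\cdot dZ\rangle}{N}=O\Big(\frac{H\mathcal N}{N}\Big).\tag{9}$$

*Proof.* Extend $\phi$ and $g$ to compactly supported functions on $\mathbb R$ with the same regularity. The bound on $Y$ follows from (2) and (6).

For (8), integrate $\phi(\tilde w_-)$ against (5). The martingale term has mean zero. By (2) and (7),
$$\langle\phi(\tilde w_-)dR_\nu\rangle=\langle d(\phi(\tilde w)R_\nu)\rangle-\langle R_\nu\,d\phi(\tilde w)\rangle=O(HN).$$
This proves (8).

Next let $\varphi$ be convex and Lipschitz. Then $d\varphi(\tilde w)=\varphi'(\tilde w_-)d\tilde w+dQ$ with $Q$ nondecreasing. By (2) and (6), $\langle dQ\rangle\le C\mathcal N$. So $\varphi(\tilde w)$ is a martingale plus a process whose expected discounted variation is at most $C\mathcal N$.

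The function $g''$ is a difference of two such functions $\varphi$. Since $X_i\le CN$, integration by parts gives $\langle g''(\tilde w)\,dX_i\rangle=O(N\mathcal N)$. Using $dD_i=dA_i-dZ_i-dX_i$ and (8), we get
$$\langle g''(\tilde w_-)\,dK_\nu\rangle=\lambda_i\langle g''(w)\,dt\rangle+O(HN\mathcal N)\tag{10}$$
for both streams $\nu$ of class $i$.

Now expand $g(\tilde w)$ to second order at its jumps. By (7),
$$\langle dg(\tilde w)\rangle=N^{-1}\langle g'(\tilde w_-)\,d\tilde W\rangle+\tfrac12N^{-2}\,\mathbb E\sum_te^{-\alpha t/N^2}g''(\tilde w_-)(\Delta\tilde W)^2+O(H/N).$$
At an event time, $\Delta K_\nu$ and $\Delta Z$ are $\mathcal G_{t-}$-measurable. Hence
$$\mathbb E[(\Delta\tilde W)^2\mid\mathcal G_{t-}]=\sum_\nu(\theta^N_{i(\nu)})^2\operatorname{Var}(\xi'_\nu)\,\Delta K_\nu+(\Delta\Pi-\theta^N\cdot\Delta Z)^2,$$
where $i(\nu)$ is the class of stream $\nu$. The last term has expected discounted sum $O(N\mathcal N)$. Substitute (6) and (10), and apply (2) to the left side. This gives (9). ∎

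Taking $g=f$ in (9) gives the cost identity
$$N\big(J-f(w_0)\big)=\Sigma_1+\Sigma_2+\Sigma_3+O(H\mathcal N),\tag{11}$$
where
$$\Sigma_1=N^{-2}\langle(h\cdot X-N\bar h(w))\,dt\rangle,\qquad \Sigma_2=\sum_i\langle(r_i-\theta_if'(w_-))\,dZ_i\rangle,$$
$$\Sigma_3=N^{-1}\langle\omega(w)\,dt\rangle+\langle f'(w)\,dY\rangle .$$
All the integrands are nonnegative. For $\Sigma_1$, note that when $w\in[\hat b_j,\hat b_{j-1})$, or $w=\bar w$ and $j=1$,
$$h\cdot X-N\bar h(w)=\sum_{i<j}(h_i-\theta_ih_j\mu_j)X_i+c(w)\cdot(Nb-X)\ \ge\ c(w)\cdot F.\tag{12}$$

**Lemma 3.** *Suppose that $H=o(N)$, $\mathcal N=O(1)$, $\Sigma_2+\Sigma_3=o(N)$ and $w_0\to w_\infty$. For bounded piecewise continuous $\phi$,*
$$N^{-2}\langle\phi(w)\,dt\rangle\to\mathbb E_{w_\infty}\int_0^\infty e^{-\alpha t}\phi(\bar X)\,dt .$$
*If $w^*=\bar w$, then also $N^{-1}\langle\theta\cdot dZ\rangle\to\mathbb E_{w_\infty}\int_0^\infty e^{-\alpha t}d\bar Z$.*

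*Proof.* The three normalized brackets in (9) define bounded measures on $[0,\bar w]$. Let $\pi_t,\pi_Y,\pi_Z$ be subsequential weak limits. By Lemma 1 and the assumption on $\Sigma_2+\Sigma_3$, they are supported on $[0,w^*]$, $\{0\}$ and $[w^*,\bar w]$ respectively. By (9) and density,
$$g(w_\infty)+\pi_t(\mathcal Lg)+\pi_Y(g')-\pi_Z(g')=0\qquad\text{for all }g\in C^2[0,\bar w].$$

For continuous $\phi$, solve $\mathcal Lg=-\phi$ on $[0,w^*]$ with $g'(0)=g'(w^*)=0$. Extend $g$ in $C^2$ with $|g'|$ arbitrarily small on $[w^*,\bar w]$. This gives $\pi_t(\phi)=g(w_\infty\wedge w^*)$. So $\pi_t$ is the resolvent measure of $\bar X$. That measure has a density bounded uniformly in $w_\infty$, which allows piecewise continuous $\phi$.

For the last claim, take $\mathcal Lg=0$, $g'(0)=0$ and $g'(\bar w)=1$. ∎

Since $f_1$ is continuous, it suffices to prove Theorem A along sequences with $w_0\to w_\infty$.

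## 3. The lower bound in Theorem A

**Lemma 4.** *Fix $B\in\mathcal B$ and $a>0$. For large $N$, under any control, on $\{u^B\cdot F(t)\le aL\}$ the following event has $\mathcal F_t$-conditional probability at least $N^{-a}e^{-C\sqrt L}$: a job of a class in $B$ is rejected at some time $s\in(t,t+CL]$ with $W(s-)\le W(t)+CL$.*

*Proof.* Condition on $\mathcal F_t$ and shift $t$ to $0$. Put $\eta=\eta_B$ and $p_i=u_i(\eta)$. Define $\tilde{\mathbb P}$ by tilting the not yet started variables of each class $i\in B$, with densities $e^{p_i-\Lambda_i(p_i)a_i}$ and $e^{\eta v_i-p_i}$.

Under $\tilde{\mathbb P}$, class $i$ has limiting load $\tilde\rho_i=\Lambda_i'(p_i)u_i'(\eta)$, and $\sum_B\tilde\rho_i=\psi_B'(\eta)>1$. Choose $\gamma_i\in(0,\tilde\rho_i)$ with $\sum_B\gamma_i=1$. Let $T=C_1L$ with $C_1$ large. With $\tilde{\mathbb P}$-probability tending to one, uniformly in the conditioning:

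- $A_i(T)-S_i(\gamma_iT)>aL/p_i\ge F_i(0)$ for all $i\in B$;
- $K(T)\le CL$;
- $R\le\sqrt L$ on $[0,T]$.

The first two statements follow from the law of large numbers. The third holds because the initial residuals are tight and only $O(L)$ variables, of finite variance, are started.

Some $i\in B$ has $T_i(T)\le\gamma_iT$. So on this event the first rejection from $B$ occurs at a time $s\le T$. Hence the $\mathcal G_s$-measurable event
$$E=\{s\le T,\ K(s)\le CL,\ R(0)\vee R(s)\le\sqrt L\}$$
has $\tilde{\mathbb P}(E)\ge1/2$. On $E$,
$$\log\frac{d\tilde{\mathbb P}}{d\mathbb P}\Big|_{\mathcal G_s}=\sum_{i\in B}\big[p_i(A_i-D_i)(s)-\Lambda_i(p_i)s+\eta T_i(s)\big]+O(\sqrt L)\le aL+C\sqrt L .$$
Here we used $(A_i-D_i)(s)\le F_i(0)+1$, $\sum_B\Lambda_i(p_i)=\eta$ and $\sum_BT_i(s)\le s$. The claim follows. ∎

Consider any sequence of controls. We may assume $N(J-f(w_0))\le CL$. Then $\mathcal N=O(1)$, each $\Sigma_k$ is $O(L)$, and Lemma 3 applies.

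**Holding cost.** Fix $a<2$ and $w_1<w_2<w^*$. Since $\Sigma_2=O(L)$, we have $\langle1_{\{w_-\le w_2\}}d|Z|\rangle=O(L)$. Lemma 4 and (3) give, for each $B\in\mathcal B$,
$$\langle1\{w\le w_1,\ u^B\cdot F\le aL\}\,dt\rangle\le N^{a+o(1)}=o(N^2).$$
At all other times with $w\le w_1$ we have $F\in aL\mathcal P$, and so $c(w)\cdot F\ge aL\kappa(w)$. Apply (12) and Lemma 3, then let $a\uparrow2$ and $w_1\uparrow w^*$. This gives
$$\liminf\Sigma_1/L\ge2\,\mathbb E_{w_\infty}\int_0^\infty e^{-\alpha t}\kappa(\bar X)\,dt.\tag{13}$$

**Rejection cost.** Suppose $\beta f''(\bar w)>0$, so that $w^*=\bar w$. Fix $a<a'<1$ and a set $B\in\mathcal B$ disjoint from $\mathcal I^*$. For $i\in B$ we have $\langle dZ_i\rangle\le C\Sigma_2=O(L)$. Lemma 4 and (3) give
$$\langle1\{u^B\cdot F\le a'L\}\,dt\rangle=o(N).$$

Let $Z^\circ$ count the rejections, of any class, made when $u^B\cdot F_-\le aL$. With $\hat K=K[t,t+1]$,
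$$Z^\circ[t,t+1]\le\hat K\,1\{u^B\cdot F(t)\le a'L\}+\hat K\,1\{\hat K\ge cL\}.$$
The last term has mean $O(N^{-2})$. So $\langle dZ^\circ\rangle=o(N)$ by (3).

Discard these rejections for every such $B$. At each remaining rejection, increasing the $\mathcal I^*$-coordinates of $F_-$ gives a point of $aL\mathcal P$. Hence $\theta\cdot F_-\ge a\beta L$, and so $w_-\le\bar w-a\beta L/N$. By Lemma 1,
$$r_i-\theta_if'(w_-)\ge\theta_i\big(f''(\bar w)-o(1)\big)a\beta L/N .$$
Apply Lemma 3 and let $a\uparrow1$. This gives
$$\liminf\Sigma_2/L\ge\beta f''(\bar w)\,\mathbb E_{w_\infty}\int_0^\infty e^{-\alpha t}d\bar Z.\tag{14}$$
The bound is trivial when $\beta f''(\bar w)=0$. Since $\log n=2L$, relations (11), (13) and (14) prove the lower bound.

## 4. Threshold policies

Let thresholds $\tilde b_i\in[Nb_i/2,\lfloor Nb_i\rfloor]$ be given, possibly depending on $W$. A *threshold policy* acts as follows.

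* If some class has $X_i>\tilde b_i$, serve one such class. Otherwise serve the nonempty class with the smallest label.
* Reject a class-$i^*$ arrival if, just before it, $w\ge w^*$ or $X_i\ge\tilde b_i$ for all $i$. These rejections are *voluntary*.
* Reject any other arrival only if its buffer is full. These rejections are *forced*, and $Z^f$ counts them.

Put
$$\Gamma_i=\tilde b_i\wedge\mu_i\Big(W-\sum_{k>i}\theta_k\tilde b_k\Big)^+,\qquad U_i=(\Gamma_i-X_i)^+,\qquad d=|Nb-\tilde b| .$$

**Lemma 5.** *Let $H/N$ be sufficiently small. Under a threshold policy:*

*(a) $\mathcal N\le C$ and $\Sigma_3\le CH$.*

*(b) Class $i$ is served only when $U_i=0$.*

*(c) $h\cdot X-N\bar h(w)\le C(d+|U|)$. If $w$ is at distance more than $Cd/N$ from every $\hat b_j$, then $h\cdot X-N\bar h(w)\le c(w)\cdot(Nb-\tilde b)+C|U|$.*

*Proof.* (a) The server idles only at $w=0$, and rejections occur only when $w_-\ge c$. Apply (9) to a smooth $g$ with $g'(0)=0$ and $g'=1$ on $[c,\bar w]$. This gives $\mathcal N\le C+CH\mathcal N/N$, so $\mathcal N\le C$.

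The $dY$ term of $\Sigma_3$ vanishes. Every class-$i^*$ arrival with $\omega(w_-)>0$ is rejected. So (8) gives $\langle\omega(w)\,dt\rangle\le CHN$.

(b) If $X_i>\tilde b_i$, then $X_i>\Gamma_i$. Otherwise the served class $i$ is the first nonempty one, and $X\le\tilde b$. Then $\theta_iX_i\ge W-\sum_{k>i}\theta_k\tilde b_k$, so $X_i\ge\Gamma_i$.

(c) We have $\theta\cdot\Gamma=W\wedge(\theta\cdot\tilde b)$ and
$$h\cdot(X-\Gamma)\le C\sum_i\theta_i(X_i-\Gamma_i)^+=C(W-\theta\cdot\Gamma+\theta\cdot U).$$
Replacing $\tilde b$ by $Nb$ changes $\Gamma$ by $O(d)$ and turns $h\cdot\Gamma$ into $N\bar h(w)$. This gives the first bound.

For the second, let $w\in(\hat b_j,\hat b_{j-1})$. Then $\theta\cdot\Gamma=W$, $\Gamma_i=0$ for $i<j$, and $\Gamma_i=\tilde b_i$ for $i>j$. Apply the equality in (12) to $\Gamma$. ∎

## 5. The upper bound in Theorem A

### 5.1 The constraints defining $\mathcal P$ suffice

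**Lemma 6.** *Let $y\in(0,\infty)^I$ satisfy $u^B\cdot y>1$ for all $B\in\mathcal B$. For every $k\in\mathcal I$ and every nonzero $p\ge0$ with $p\cdot y\le1$,*
$$\sum_{i\ne k}\Lambda_i(p_i)<\max_i\zeta_i(p_i).$$

*Proof.* Suppose there is a counterexample. Setting $p_k=0$ gives another. The counterexamples with $p_k=0$ stay away from $0$, because $\psi_{\mathcal I\setminus\{k\}}'(0)<1$. So they form a compact set, and we choose one that minimizes $p\cdot y$.

Put $\eta=\max_i\zeta_i(p_i)$ and $B=\{i:\zeta_i(p_i)=\eta\}$. Then $k\notin B$. By minimality, $\sum_i\Lambda_i(p_i)=\eta$. If $p$ vanishes outside $B$, then $p=u^B$, a contradiction. So take $j\notin B$ with $p_j>0$, and put
$$t=y_j/\Lambda_j'(p_j),\qquad g(s)=\sum_{i\in B}y_iu_i(s)+t\,(s-\psi_B(s)).$$

Any small change of $\eta$ or of the other coordinates can be offset by changing $p_j$ so as to keep $\sum_i\Lambda_i(p_i)=\eta$. Minimality therefore gives three conditions.

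- Lowering $p_i$ for $i\in B$ gives $t\Lambda_i'(p_i)\ge y_i$.
- Varying $p_i>0$ for $i\notin B$ gives $t\Lambda_i'(p_i)=y_i$.
- Varying $\eta$, with $p_i=u_i(\eta)$ on $B$, gives $g'(\eta)=0$.

By the second condition and convexity,
$$1\ge p\cdot y=g(\eta)+\sum_{i\notin B}\big(y_ip_i-t\Lambda_i(p_i)\big)\ge g(\eta).$$
Also
$$g'(s)=t-\sum_{i\in B}\big(t\Lambda_i'(u_i(s))-y_i\big)u_i'(s).$$
For $s\ge\eta$, both factors in each summand are nonnegative and nondecreasing. So $g'(s)\le g'(\eta)=0$, and $g(s)\le1$.

The sum $\sum_By_iu_i(s)$ tends to $\infty$ at the end of its domain. Hence $s-\psi_B(s)$, which is positive at $\eta$, vanishes at some $\eta_B>\eta$. Then $B\in\mathcal B$ and $u^B\cdot y=g(\eta_B)\le1$, a contradiction. ∎

### 5.2 The policy

Fix a small $\varepsilon>0$. In this section constants may depend on $\varepsilon$, except those written $C_*$. Let
$$\mathcal Y=\{y\in[\varepsilon,C_*]^I:u^B\cdot y\ge1+\varepsilon\text{ for all }B\in\mathcal B\}.$$
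Let $E_\varepsilon$ be the $\varepsilon$-neighbourhood of $\{\hat b_0,\dots,\hat b_I\}$.

Take a minimizer $y$ of each of the finitely many linear programs defining $\kappa$ and $\beta$, and replace it by $(1+\varepsilon)y+\varepsilon\mathbf 1$. Interpolate the minimizers for $\kappa$ linearly across $E_\varepsilon$. We obtain a Lipschitz map $\bar y:[0,\bar w]\to\mathcal Y$ and a point $y^0\in\mathcal Y$ with
$$c(w)\cdot\bar y(w)\le\kappa(w)+C_*\varepsilon\quad(w\notin E_\varepsilon),\qquad\sum_{i\notin\mathcal I^*}\theta_iy_i^0\le\beta+C_*\varepsilon .$$

Define the following functions of the workload:
$$\chi=1\wedge(2-\theta\cdot F/L^2)^+,\qquad y=\chi y^0+(1-\chi)\bar y(w),$$
$$\ell=(2+\varepsilon-\chi)L,\qquad \ell_i=\ell-(1-\varepsilon)\chi L\,1_{\{i\in\mathcal I^*\}} .$$

**The policy** is the threshold policy with $\tilde b_i=\lfloor Nb_i\rfloor-y_i\ell_i$ which, among the classes above threshold, serves one with the largest index
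$$z_i=(\ell_i-F_i/y_i)^+ .$$
Note that $z_i>0$ exactly when $X_i>\tilde b_i$. Write $z^*=\max_iz_i$.

If the state changes by a vector $\Delta$, then $y$ changes by $O(|\Delta|/L^2)$, and $\ell,\ell_i$ change by $O(|\Delta|/L)$. Only values $F_i=O(L)$ give a nonzero index. So the new indices are
$$z_i'=(\ell_i-F_i/y_i+\Delta_i/y_i)^++O(|\Delta|/L).\tag{15}$$

### 5.3 A Lyapunov function

For $\delta>0$ define
$$\Psi(z,y)=\max_{\pi\ge0,\ |\pi|=1}\Big\{\pi\cdot z-\frac1\delta\sum_i\int_0^{\pi_i}\zeta_i(s/y_i)\,ds\Big\},\qquad\Phi=e^{\Psi-\ell}.$$
The penalty is $(c/\delta)$-strongly convex in $\pi$. So the following hold, with $C$ independent of $\delta$.

1. We have $z^*-C/\delta\le\Psi\le z^*\le\ell$, and $\Psi$ is $(C/\delta)$-Lipschitz in $y$.
2. The maximizer $\pi$ is unique, equals $\nabla_z\Psi$, and is $C\delta$-Lipschitz in $z$.
3. Put $p_i=\pi_i/y_i$ and $\eta=\max_i\zeta_i(p_i)\le C$. The optimality conditions give
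$$\zeta_i(p_i)=\big(\eta-\delta(z^*-z_i)\big)^+.\tag{16}$$

By (15), for fixed $\delta$ and large $N$, both $z_i$ and $\log\Phi$ are $C_0$-Lipschitz in the state, with $C_0=1+1/\varepsilon$.

Since $p\cdot y=1$, Lemma 6 and compactness give $c_0>0$, independent of $\delta$, such that
$$\sum_{i\ne k}\Lambda_i(p_i)\le\eta-c_0\qquad\text{for every }k.\tag{17}$$

**Lemma 7.** *There are $m,\delta,C$ such that, for large $N$,*
$$\mathbb E[\Phi(t+m)\mid\mathcal F_t]\le\tfrac12\Phi(t)+Ce^{-\ell(t)} .$$

*Proof.* Condition on $\mathcal F_t$ and shift $t$ to $0$. For any $\varepsilon'>0$ and large $N$, uniformly in the conditioning, in $s\ge0$ and in $0\le p\le1/\varepsilon$,
$$\mathbb Ee^{pA_i(s)}\le Ce^{(\Lambda_i(p)+\varepsilon')s},\qquad\mathbb Ee^{-pS_i(s)}\le Ce^{-(\zeta_i(p)-\varepsilon')s}.\tag{18}$$
Indeed, Chernoff's bound and (L) give
$$\mathbb P(A_i(s)>j)\le e^{\Lambda_i(p')s\lambda_i^N/\lambda_i-p'j},\qquad\mathbb P(S_i(s)\le j)\le Ce^{p'j-\zeta_i(p')s\mu_i^N/\mu_i}.$$
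Sum over $j$, taking $p'$ slightly above $p$ in the first bound and slightly below $p$ in the second. The second inequality in (18) is trivial for small $p$.

Let $\hat K=K(m)$. Given $m$, choose $k_0$ with $\mathbb E[e^{C_0\hat K};\hat K>k_0]\le1/4$. Then choose $\delta$ so that $\delta(k_0^2+k_0m)$ is sufficiently small, and finally take $N$ large. Below, $z,p,\eta$ are evaluated at time $0$.

If $z^*\le\eta/\delta+2C_0k_0$, then $\mathbb E\Phi(m)\le\Phi(0)\,\mathbb Ee^{C_0\hat K}\le Ce^{-\ell}$, and we are done.

Otherwise, work on $\{\hat K\le k_0\}$. By (16), each class with $p_i>0$ has $z_i>2C_0k_0$, so it keeps a positive index throughout $[0,m]$. By (15) and property 2,
$$\log\Phi(m)-\log\Phi(0)\le p\cdot X[0,m]+1 .$$
Either $p_k=0$ for some $k$, or all indices stay positive. In the second case every arrival of class $k=i^*$ is rejected. In both cases there is a class $k$, determined at time $0$, such that
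$$p\cdot X[0,m]\le\sum_{i\ne k}p_iA_i(m)-\sum_ip_iS_i(s_i),\qquad s_i=\lfloor T_i(m)\rfloor .$$

Throughout $[0,m]$ the server works on classes whose initial index is at least $z^*-2C_0k_0$. By (16),
$$\sum_i\zeta_i(p_i)T_i(m)\ge(\eta-2\delta C_0k_0)m\ge\eta m-1 .$$
Hence $\sum_i\zeta_i(p_i)s_i\ge\eta m-C$.

Sum over the at most $(m+1)^I$ deterministic vectors $(s_i)$ satisfying this inequality. Independence, (17) and (18) give
$$\mathbb E[\Phi(m);\hat K\le k_0]\le C(m+1)^Ie^{-c_0m/2}\,\Phi(0).$$
This $C$ does not depend on $m,k_0,\delta$. So we may choose $m$ at the outset to make the factor at most $1/4$. ∎

### 5.4 Rejection cost

Suppose $\theta\cdot F(t)\le2L^2$. Consider the event that, for every $i$, the arrivals in $(t,t+L^4]$ exceed the potential departures in the next $\rho_iL^4$ units of class-$i$ service by more than $F_i(t)$. By the central limit theorem and tightness of the residuals, its conditional probability is at least $c$. Some class receives at most $\rho_iL^4$ units of service, so this event entails a rejection.

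By (3), $\langle1_{\{\chi>0\}}dt\rangle\le CL^4N$. Therefore
$$\langle e^{-\ell}dt\rangle\le CN^{-\varepsilon}+CL^4N^{-\varepsilon}\le C .$$
Integrating Lemma 7 and using $\Phi\le1$ gives $\langle\Phi\,dt\rangle\le C$.

Just before a forced rejection of class $i$ we have $z_i=\ell_i$, so $\Phi\ge ce^{\ell_i-\ell}$. Moreover
$$r_i-\theta_if'(w)\le Ce^{\ell_i-\ell}.$$
This is clear when $\ell_i=\ell$. Otherwise $i\in\mathcal I^*$ and $\chi>0$. Then the left side is $O(L^2/N)$, whereas $e^{\ell_i-\ell}\ge N^{\varepsilon-1}$.

So the forced rejections in $(t,t+1]$ have total weight at most $C\hat Ke^{C_0\hat K}\Phi(t)$, where $\hat K=K[t,t+1]$. By (3), they contribute $O(1)$ to $\Sigma_2$.

Voluntary rejections at $w\ge w^*$ contribute nothing. At the others, $F_i\le y_i\ell_i$ for all $i$. Then $\chi=1$, so $\ell_i=2\varepsilon L$ on $\mathcal I^*$ and $\ell_i=(1+\varepsilon)L$ elsewhere. Hence $\theta\cdot F\le(\beta+C_*\varepsilon)L$. Expanding $f'$ at $\bar w$ gives
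$$\Sigma_2\le f''(\bar w)(\beta+C_*\varepsilon)L\,N^{-1}\langle\theta\cdot dZ\rangle+O(1).\tag{19}$$

### 5.5 Holding cost

We first show that $\langle U_i\,dt\rangle\le CN^2$. Consider an interval $[t,t+m]$, where $m$ is a new constant. Let $\Delta$ denote increments over it. The function $\Gamma_i$ is Lipschitz in $W$, uniformly in $N$.

If $U_i$ vanishes somewhere in the interval, it is at most $C\Delta K$ at both ends. Otherwise class $i$ is not served, by Lemma 5(b), and $\Delta U_i=\Delta\Gamma_i-\Delta A_i+\Delta Z_i$. In both cases
$$\Delta(U_i^2)\le2U_i(t)\big(C|\Delta W|-\Delta A_i+\Delta Z_i\big)+C(\Delta K)^2 .$$
By (5) and (6), for $1\le m\le N$ and with $C$ independent of $m$,
$$\mathbb E[\Delta A_i\mid\mathcal F_t]\ge\lambda_i^Nm-C,\qquad \mathbb E[|\Delta W|\mid\mathcal F_t]\le C\sqrt m+C\,\mathbb E[\Delta Y+\Delta|Z|\mid\mathcal F_t].$$
Fix $m$ large and use $U_i\le CN$. Then
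$$\mathbb E\Delta(U_i^2)\le-\mathbb EU_i(t)+C+CN\,\mathbb E[\Delta Y+\Delta|Z|].$$
Integrate against $e^{-\alpha t/N^2}dt$. The left side integrates to at least $-CN^2$. By (3) and Lemmas 2 and 5(a), we obtain $\langle U_i\,dt\rangle\le CN^2$.

Lemma 5(c) now gives
$$\Sigma_1\le LN^{-2}\big\langle\big(2\kappa(w)+C_*\varepsilon+C_*1_{E_\varepsilon}(w)\big)dt\big\rangle+O(1).$$
Combine this with (11), (19), Lemma 5(a) and Lemma 3:
$$\limsup\frac{N(J-f(w_0))}{2L}\le f_1(w_\infty)+C_*\varepsilon .$$
The policy does not depend on the initial state. Letting $\varepsilon\to0$ slowly with $n$ completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

### 6.1 Part (i)

Let $H=\varepsilon N^{2/q}$ with $\varepsilon$ small. Since $\mathbb E[\xi_\nu^q;\xi_\nu>H]\to0$, condition (4) holds with $C=1$ for large $N$. In this subsection constants do not depend on $\varepsilon$.

Apply (11) to controls of bounded cost. This gives $V^n\ge f(w_0)-CH/N$. It remains to find a policy with $J\le f(w_0)+CH/N$, and then let $\varepsilon\to0$ slowly.

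Use any threshold policy with $\tilde b_i=\lfloor Nb_i\rfloor-k$, where $k=\lceil C_1H\rceil$ and $C_1$ is chosen below.

**A good event.** Fix a small $\delta>0$. Let $\Omega_N$ be the event that
$$\Big|\sum_{j<l\le j'}(\xi'_{\nu,l}-1)\Big|\le\delta(j'-j)+13qH\qquad\text{for all }\nu\text{ and all }j<j'\le N^4 .$$
Put $\vartheta=(\log H)/(2H)$. For large $N$,
$$\log\mathbb Ee^{\pm\vartheta(\xi'-1)}\le\vartheta(1-\mathbb E\xi')+C\vartheta^2e^{\vartheta H}\le\delta\vartheta .$$
Chernoff's bound gives $\mathbb P(\Omega_N^c)\le CN^8H^{-13q/2}\le N^{-4}$. The event $\Omega_N^c$ and the times after $N^3$ therefore contribute $O(1)$ to $\langle d|Z^f|\rangle$ and to $\langle|U|\,dt\rangle$.

On $\Omega_N$, the definition of $R_\nu$ gives, for $s\le t\le N^3$,
$$\big|K_\nu[s,t]-\tau_\nu[s,t]\big|\le C\delta(t-s)+CH+P[s,t].\tag{20}$$

**Forced rejections.** Put $Q=\sum_i\theta_i(X_i-\tilde b_i)^+$, and suppose $Q>0$ on $[s,t)$. On this interval the server works only on classes above threshold. So a class that reaches $\tilde b_i$ stays at or above it.

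Split the interval at the first time when $X\ge\tilde b$. Before that time, one fixed class stays below its threshold. After it, all class-$i^*$ arrivals are rejected voluntarily. So on each piece there is a class $j$ such that the increment of $Q+\theta\cdot Z^f$ is at most that of $\sum_{i\ne j}\theta_iA_i-\theta\cdot D$. Since $\sum_{i\ne j}\rho_i<1$, (20) with $\delta$ small gives
$$Q[s,t]+\theta\cdot Z^f[s,t]\le C(H+P[s,t]),$$
with $C$ independent of $C_1$.

An excursion of $Q$ that begins after time $0$ begins with $Q\le|\theta|$. At a forced rejection, $Q\ge(k-1)\min_i\theta_i$. Take $C_1$ large, and apply the last inequality from the start of each excursion to its last forced rejection up to time $t$. Summing gives $\theta\cdot Z^f(t)\le C(H+P(t))$. Hence $\langle d|Z^f|\rangle\le CH$.

A voluntary rejection has $w_-\ge w^*$ or $w_-\ge\bar w-CH/N$. Its weight in $\Sigma_2$ is thus $O(H/N)$. It follows that $\Sigma_2\le CH$.

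**Holding cost.** Suppose $U_i(t)>0$, and let $s$ be the start of the current excursion of $U_i$. By work conservation and (20), applied within the current busy period,
$$W[s,t]\le C\big(\delta(t-s)+H+P[s,t]\big).$$
The function $\Gamma_i$ is nondecreasing and Lipschitz in $W$, and class $i$ is not served on $[s,t]$. So for small $\delta$,
$$U_i(t)\le C_2H+U_i(0)1_{\{s=0\}}+CP[s,t]+Z_i[s,t]-\tfrac12\lambda_i(t-s).$$
This bounds $t-s$ whenever $U_i(t)>C_2H$. Summing over excursions, the time in $[0,t]$ during which $U_i>C_2H$ is at most $C(N+P(t)+Z_i(t))$.

Since $U_i\le CN$, we get $\langle U_i\,dt\rangle\le CHN^2$. Lemma 5 gives $\Sigma_1+\Sigma_3\le CH$, and (11) finishes the proof. ∎

### 6.2 Part (ii)

Take two classes with Poisson arrivals and rates independent of $N$. Let $v_1$ be exponential and let $v_2$ be Pareto of index $q$. Let $h_1\mu_1>h_2\mu_2$, $\alpha r_1\ge h_1$ and $r_2\mu_2\ge2r_1\mu_1$. Then $w^*=\bar w$ by Lemma 1, and (4) holds with $H=N^{2/q}$. Neither $f$ nor any constant below depends on $r_2$.

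Suppose that along a subsequence some controls satisfy $N(J-f(w_0))\le H$. By (11), $\Sigma_1+\Sigma_2+\Sigma_3\le CH$. In particular,
$$\langle dZ_2\rangle\le CH/r_2.\tag{21}$$

Lemma 3 gives $\langle1\{w\ge\theta_2b_2\}\,dt\rangle\ge cN^2$. Let $k=\lceil C_1H\rceil$ with $C_1$ large. By (12) and Markov's inequality, $\langle1\{F_2\le k\}\,dt\rangle\ge cN^2$. Apply (2) to $(k-F_2)^+$. Since arrivals are Poisson,
$$\langle1\{F_2\le k\}\,dD_2\rangle\ge\lambda_2\langle1\{F_2\le k\}\,dt\rangle-\langle dZ_2\rangle-2k\ge cN^2 .$$

Consider a class-2 departure that leaves $F_2\le k$. With conditional probability at least $cH^{-q}$, the next class-2 service time exceeds $3k/\lambda_2$ and at least $2k$ class-2 jobs arrive within time $3k/\lambda_2$. At least $k$ of them are then rejected before the next class-2 departure. Thus
$$\langle dZ_2\rangle\ge cN^2H^{1-q}=cH .$$
For large $r_2$ this contradicts (21). Hence $V^n-f(w_0)\ge H/N=n^{1/q-1/2}$ for all large $n$. ∎

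## 7. The throughput-time conjecture

In this section we use the time scale and hypotheses of [1], so only second moments are assumed. There are no buffers. A sequence of controls is *asymptotically compliant* if, for each $T,\varepsilon>0$, with probability tending to one every class-$i$ job admitted in $(0,T]$ stays at most $(d_i+\varepsilon)/\sqrt n$. Put $b_i=\lambda_id_i$, $\mathcal X=\prod_i[0,b_i]$ and $\hat X^n=X^n/\sqrt n$. Assume $\hat X^n(0)\to x_0\in\mathcal X$. The following is conjectured in [1, §5].

**Proposition C.** *Every asymptotically compliant sequence satisfies $\liminf J^n\ge f(\theta\cdot x_0)$.*

*Proof.* The proof of the lower bound in [1, §3] uses the state constraint in exactly two places, to obtain the following properties.

1. For each $T$, $\sup_{t\le T}|\hat X^n(t)|$ is tight.
2. For $s<t$, the distance from $(t-s)^{-1}\int_s^t\hat X^n$ to $\mathcal X$ tends to $0$ in probability.

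That proof therefore gives the stated bound for every sequence of controls satisfying 1 and 2. We verify both.

Put $\delta_i=(d_i+\varepsilon)/\sqrt n$. By the functional central limit theorem, with probability tending to one every window of length $\delta_i$ in $[0,T]$ contains at most $\sqrt n\,\lambda_i(d_i+2\varepsilon)$ class-$i$ arrivals. By compliance, this bounds the number of non-initial class-$i$ jobs present at any time in $[0,T]$.

Before the first class-$i$ admission, only initial class-$i$ jobs are present. By FIFO, they have all left within time $\delta_i$ of that admission. So $\hat X_i^n\le b_i+C\varepsilon$ on $[0,T]$ outside one interval of length $\delta_i$, and $\hat X_i^n\le2b_i+C\varepsilon$ throughout. Since $\delta_i\to0$, both properties follow. ∎
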